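\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2cm,top=3cm,bottom=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\GS}{\mathcal{G}}
\newcommand{\qu}{\triangleright}
\newcommand{\dt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{How structure groups can grow}
\author{Claude}
\date{Autonomous unpublished manuscript}

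\begin{document}

\begin{abstract}
We prove that the structure groups of finite set-theoretic solutions to the Yang--Baxter Equation are exactly the finitely presented groups with infinite abelianisation. The product of any such group with $\Z$ comes from a square-free involutive solution, whose growth series we determine. This yields an involutive solution on twelve points with a transcendental growth series, and one whose growth series is not computable. No algorithm recognises the solutions with a rational series. For bijective non-degenerate solutions we give a single formula covering all cases, and show that computing the series is $\#\mathrm{P}$-hard.
\end{abstract}

\maketitle

\section*{Introduction}

To a finite non-empty set $X$ and a map $r\colon X\times X\to X\times X$, written $r(x,y)=(\lambda_x(y),\rho_y(x))$, one attaches the \emph{structure group}
\[
\As(X,r)=\bigl\langle\, e_x : x\in X \ \big|\ e_xe_y=e_{\lambda_x(y)}e_{\rho_y(x)} : x,y\in X\,\bigr\rangle .
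\]
The monoid with the same presentation is the \emph{structure monoid}. Put $r_1=r\times\Id_X$ and $r_2=\Id_X\times r$. The pair $(X,r)$ is a \emph{solution} if it satisfies the Yang--Baxter Equation $r_1r_2r_1=r_2r_1r_2$. A solution is \emph{involutive} if $r^2=\Id$, \emph{idempotent} if $r^2=r$, and \emph{square-free} if $r$ fixes all pairs $(x,x)$. It is \emph{injective} if the $e_x$ are distinct in $\As(X,r)$, and \emph{non-degenerate} if all the maps $\lambda_x$ and $\rho_x$ are bijections.

The \emph{growth series} of a group $G$ with a finite generating set $S$ is $\GS_{G,S}(t)=\sum_{g\in G}t^{l(g)}$, where $l(g)$ is the length of a shortest word in $S\cup S^{-1}$ representing $g$. Structure groups always carry the generators $e_x$, and we omit $S$ when it is understood.

The problem of determining $\GS_{\As(X,r)}$ was posed by Vendramin \cite{Ven}. For bijective non-degenerate solutions the structure group is virtually abelian \cite{Sol,LV}, so the series is rational by a theorem of Benson \cite{Ben}. If the solution is moreover involutive, the series is that of $\Z^{\#X}$. Dietzel, Feingesicht and Lebed \cite{DFL} made the first explicit computations beyond this case. They treated conjugation solutions in symmetric and dihedral groups, and in other groups with special presentations. Much less is known about the groups of degenerate solutions. Such solutions arise from higher-rank graphs \cite{Yan} and from lattices in products of trees \cite{Vdo}.

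Here we consider all finite solutions, and ask which groups and which series occur. The first question has a complete answer.

\begin{main}\label{T:A}
For a group $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is the structure group of a finite solution;
\item $H$ is the structure group of a finite idempotent solution;
\item $H$ is finitely presented and has infinite abelianisation.
\end{enumerate}
If they hold, then $H\times\Z$ is the structure group of a finite square-free involutive solution.
\end{main}

Compare this with the non-degenerate involutive case, where structure groups are Bieberbach \cite{GIVdB}. A different realisation problem, for the automorphism groups of solutions, is solved in \cite{Mil}.

Our constructions keep exact control of word lengths. They show that neither the Yang--Baxter Equation nor involutivity makes the growth problem any easier.

\begin{main}\label{T:B}
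Let $Y$ be a finite non-empty set, let $s\colon Y\times Y\to Y\times Y$ be any map, and put $\GS=\GS_{\As(Y,s)}$. Then $\GS$ is the growth series of the structure group of a finite idempotent solution, and
\[
t\cdot\dt\GS(t)+\frac{1+t^2}{1-t^2}\cdot\GS(t)
\]
is that of a finite square-free involutive solution. Among finite square-free involutive solutions:
\begin{enumerate}
\item there is an injective one of size $12$ whose structure group is nilpotent and has a transcendental growth series;
\item there is an injective one whose structure group has a non-computable growth series;
\item it is undecidable whether the structure group has a rational growth series.
\end{enumerate}
\end{main}

The same differential operator appears in \cite[Theorem 1.3]{DFL}, for a different construction. The structure monoids of our involutive solutions show none of this complexity: their growth series all have the form $(1-Nt)^{-2}$.

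We then turn to non-degenerate solutions, and remove all the group-theoretic hypotheses made in \cite{DFL}.

\begin{main}\label{T:C}
Let $(X,r)$ be a finite bijective non-degenerate solution. Denote by $c$ the number of orbits of its derived rack, and by $T$ the (finite) commutator subgroup of the structure group of that rack. Then
\[
\GS_{\As(X,r)}(t)=\#T\cdot\left(\frac{1+t}{1-t}\right)^{c}-\frac{(1-t^2)\,Q(t)}{(1-t)^{c-1}},
\]
where the polynomial $Q\in\Z[t]$ is given by \eqref{E:formula}. Computing this series from the table of $r$ is $\#\mathrm{P}$-hard, even for quandle solutions.
\end{main}

So Vendramin's problem is solved by one finite formula for bijective non-degenerate solutions. That formula cannot be replaced with an efficiently computable one unless $\mathrm{FP}=\#\mathrm{P}$. Without non-degeneracy, the problem has no algorithmic solution at all.

The examples in Theorem \ref{T:B} are degenerate, as they must be by Benson's theorem. We do not characterise the structure groups of involutive solutions exactly: Theorem \ref{T:A} leaves open when the factor $\Z$ can be dropped.

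\section{Which groups are structure groups}\label{S:groups}

In this section, we prove the equivalences of Theorem \ref{T:A}. We first put a group into quadratic form, and then force the Yang--Baxter Equation by keeping the relations from overlapping.

\begin{defn}
A \emph{quadratic presentation} is a finite presentation $H=\langle Y\mid R\rangle$, with $Y\neq\varnothing$, in which every relation has the form $uv=u'v'$ for some $u,v,u',v'\in Y$. Different generators may be equal in $H$. Sending all generators to $1$ defines a surjection $\deg\colon H\to\Z$.
\end{defn}

\begin{lem}\label{L:quadratic}
A group has a quadratic presentation if and only if it is finitely presented and has infinite abelianisation. Such a presentation can be computed from a finite presentation together with a surjection onto $\Z$.
\end{lem}

\begin{proof}
The map $\deg$ proves one implication. Conversely, let $H$ be finitely presented, with a surjection $\deg\colon H\to\Z$. We modify its presentation by effective Tietze transformations.

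Add a generator $\tau$ of degree $1$, and multiply each other generator by a power of $\tau$ to make its degree $0$. Every relator now has exponent sum $0$ in $\tau$. It is therefore a word in the conjugates $\tau^ik\tau^{-i}$ of the degree $0$ generators $k$, with $|i|$ bounded. Add these conjugates as generators. Their defining relations can be taken of the form
\begin{equation}\label{E:type1}
\tau k=k'\tau,
\end{equation}
and the original relators become words in the degree $0$ generators only. Next, add a generator $e$ with the relation $ee=e$, and generators for the inverses of the degree $0$ generators and for the prefixes of the relators. This replaces the relators with relations
\begin{equation}\label{E:type2}
k_1k_2=k_3
\end{equation}
between degree $0$ generators. Finally, for each generator $k_2$ occurring as the second factor in \eqref{E:type2}, add a generator $k_2^-$ and the relation $\tau k_2^-=k_2\tau$, which is of type \eqref{E:type1}.

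Now replace every degree $0$ generator $k$ with $\overline{k}=k\tau$. Multiplying \eqref{E:type1} on the right by $\tau$ turns it into $\tau\,\overline{k}=\overline{k'}\,\tau$. Multiplying \eqref{E:type2} on the right by $\tau^2$, and using $k_2\tau=\tau k_2^-$, turns it into $\overline{k_1}\;\overline{k_2^-}=\overline{k_3}\,\tau$. All these relations are quadratic.
\end{proof}

\begin{thm}\label{T:idempotent}
For every quadratic presentation $H=\langle Y\mid R\rangle$, there are a finite idempotent solution $(X,r)$ and an isomorphism $\As(X,r)\cong H$ mapping $\{e_x:x\in X\}$ onto the image of $Y$. In particular, $\GS_{\As(X,r)}=\GS_{H,Y}$.
\end{thm}

Every structure group has a quadratic presentation by definition. So this theorem and Lemma \ref{L:quadratic} give the equivalences in Theorem \ref{T:A}, as well as the assertion about idempotent solutions in Theorem \ref{T:B}.

\begin{proof}
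For each relation $uv=u'v'$ in $R$, take five new letters $f_1,f_2,g_1,g_2,g_3$, and put
\begin{align*}
r(f_1,g_1)&=(u,g_1), & r(f_1,g_2)&=(f_1,v), & r(f_1,g_3)&=(f_1,v),\\
r(f_2,g_1)&=(f_2,v), & r(f_2,g_2)&=(u,g_2), & r(f_2,g_3)&=(u',v').
\end{align*}
Let $F$ be the set of all the letters $f_i$, and $G$ the set of all the letters $g_i$. Put $X=Y\sqcup F\sqcup G$, and let $r$ fix all pairs not listed above.

In the structure group, the first five rules say that $f_1=f_2=u$ and $g_1=g_2=g_3=v$. The sixth then says that $uv=u'v'$. This gives the required isomorphism.

Every pair moved by $r$ lies in $F\times G$. Its image lies in $(F\cup Y)\times(G\cup Y)$ and contains a letter of $Y$, so it is fixed by $r$. Thus $r^2=r$.

Consider a triple $\xi=(x,y,z)$. Suppose that $r$ moves $(x,y)$. The middle letters of $\xi$ and of $r_1\xi$ are then not in $F$, so $r_2$ fixes both triples. Both sides of the Yang--Baxter Equation therefore send $\xi$ to $r_1\xi$. Suppose that $r$ moves $(y,z)$. The middle letters of $\xi$ and of $r_2\xi$ are then not in $G$, and both sides send $\xi$ to $r_2\xi$. In the remaining case, both sides fix $\xi$.
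\end{proof}

\section{How structure groups of involutive solutions grow}\label{S:involutive}

We now look for involutive solutions. An involutive map has to be bijective, so the construction above is of no use. Instead, we take two copies of the generating set.

\begin{defn}
Let $Y$ be a finite non-empty set, and $\theta$ any permutation of $Y\times Y$. The \emph{double} of $(Y,\theta)$ is the set $X=A\sqcup B$, where $A=\{a_u:u\in Y\}$ and $B=\{b_u:u\in Y\}$, with the map $r$ that fixes $A\times A$ and $B\times B$ pointwise and exchanges
\[
(a_u,b_v)\ \longleftrightarrow\ (b_{u'},a_{v'}) \qquad\text{whenever }\theta(u,v)=(u',v').
\]
The \emph{graph of fixed pairs} $\Phi_\theta$ is the bipartite graph on a left and a right copy of $Y$, in which the left vertex $u$ is joined to the right vertex $v$ whenever $\theta(u,v)=(u,v)$.
\end{defn}

Maps $r$ of this shape are those attached to one-vertex $2$-graphs, and they are known to be solutions \cite{Yan}. The new point is that a connectivity condition identifies their structure groups.

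\begin{thm}\label{T:double}
The double $(X,r)$ of $(Y,\theta)$ is a square-free involutive solution, and its structure monoid has growth series $(1-\#Y\cdot t)^{-2}$. Put $H=\As(Y,\theta)$. If $\Phi_\theta$ is connected, then $a_u\mapsto(u,1)$, $b_u\mapsto(u,0)$ defines an isomorphism $\As(X,r)\cong H\times\Z$, and
\begin{equation}\label{E:operator}
\GS_{\As(X,r)}(t)=(1-t^2)\cdot\dt\left(\frac{t\,\GS_H(t)}{1-t^2}\right)=t\cdot\dt\GS_H(t)+\frac{1+t^2}{1-t^2}\cdot\GS_H(t).
\end{equation}
\end{thm}

Here and below we write generators without the letter $e$. We postpone the proof to the end of the section, and first deduce the rest of Theorems \ref{T:A} and \ref{T:B}.

To a quadratic presentation $\langle Y\mid R\rangle$ we attach a permutation $\theta$ as follows. The relations generate an equivalence relation on $Y\times Y$, and we let $\theta$ permute each class cyclically. Then $\As(Y,\theta)=\langle Y\mid R\rangle$, and $\theta$ fixes every pair that occurs in no relation.

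\begin{cor}\label{C:general}
From a quadratic presentation $H=\langle Y\mid R\rangle$ one can compute a finite square-free involutive solution whose structure group is $H\times\Z$ and has the growth series \eqref{E:operator}, with $\GS_H=\GS_{H,Y}$.
\end{cor}

\begin{proof}
Pick $y\in Y$. Add two generators $w,w'$ and the relations $wy=yy$, $yw'=yy$. This changes neither the group nor the image of the generating set in it. No pair $(u,w)$ or $(w',v)$ occurs in a relation. So in $\Phi_\theta$ the right vertex $w$ is adjacent to all left vertices, and the left vertex $w'$ to all right vertices. Hence $\Phi_\theta$ is connected, and Theorem \ref{T:double} applies.
\end{proof}

Together with Lemma \ref{L:quadratic}, this completes the proof of Theorem \ref{T:A}, and of the general assertion of Theorem \ref{T:B}.

\begin{exa}
The Birman--Ko--Lee presentation \cite{BKL} of the braid group $B_d$ is quadratic, with one generator for each transposition in $\Sym_d$. No pair $(u,u)$ occurs in a relation. When two distinct transpositions $u,v$ share a point, exactly one of the pairs $(u,v)$, $(v,u)$ occurs. So $\Phi_\theta$ is connected, and $B_d\times\Z$ is the structure group of an involutive solution of size $d(d-1)$. By \eqref{E:operator}, computing its growth series is equivalent to computing that of $B_d$ in these generators, a problem explored experimentally in \cite{Fro}.
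\end{exa}

Our next example is built on the Heisenberg group
\[
H_5=\bigl\langle\, x_1,y_1,x_2,y_2 \ \big|\ x_1,y_1\text{ commute with }x_2,y_2;\ \ [x_1,y_1]=[x_2,y_2]\,\bigr\rangle,
\]
where $[x,y]=x^{-1}y^{-1}xy$. The element $z=[x_1,y_1]=[x_2,y_2]$ is central, since it commutes with both pairs of generators. Let $\beta_0(n)$ count the elements of length at most $n$ in these four generators. Stoll \cite{Sto} proved that
\begin{equation}\label{E:Stoll}
\beta_0(n)\sim\alpha n^6\qquad\text{for a transcendental number }\alpha .
\end{equation}

\begin{pro}\label{P:twelve}
Let $Y=\{x_1,y_1,x_1',x_2,y_2,x_2'\}$. Let $\theta$ exchange the two sides of each of the seven relations
\begin{gather*}
x_1x_2=x_2x_1,\qquad x_1y_2=y_2x_1,\qquad y_1x_2=x_2y_1,\qquad y_1y_2=y_2y_1,\\
x_1y_1=y_1x_1',\qquad x_2y_2=y_2x_2',\qquad x_1'x_2=x_1x_2',
\end{gather*}
and fix all other pairs. The double $(X,r)$ of $(Y,\theta)$ is an injective solution of size $12$. Its structure group is $H_5\times\Z$, and $\GS_{\As(X,r)}$ is transcendental.
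\end{pro}

\begin{proof}
The fourteen pairs listed are distinct, so $\theta$ is well defined. The fifth and sixth relations say that $x_i'=x_iz_i$, where $z_i=[x_i,y_i]$. The seventh then reads $z_1x_2=x_2z_2$. By the first four, $z_1$ commutes with $x_2$, so this means $z_1=z_2$. Hence $\As(Y,\theta)=H_5$, with $x_i'=x_iz$, and the six generators are distinct in this group.

All pairs $(u,u)$ and $(x_2',v)$ are fixed by $\theta$, so $\Phi_\theta$ is connected. Theorem \ref{T:double} now identifies the structure group, and shows that the solution is injective.

Let $\beta(n)$ count the elements of $H_5$ of length at most $n$ with respect to $Y$. Such an element is the product of a word of length at most $n$ in $x_1,y_1,x_2,y_2$ and their inverses, and of a power $z^j$ with $|j|\leq n$. Since $[x_1^a,y_1^b]=z^{ab}$, this power has length $O(\sqrt n)$. So $\beta_0(n)\leq\beta(n)\leq\beta_0(n+O(\sqrt n))$, and \eqref{E:Stoll} gives $\beta(n)\sim\alpha n^6$.

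Write $\GS_{H_5,Y}(t)/(1-t^2)=\sum_n p_nt^n$. The number $p_n$ counts the products of exactly $n$ elements of $Y\cup Y^{-1}$. It is non-decreasing, as one sees by multiplying by a fixed generator, and $p_n+p_{n-1}=\beta(n)$. Thus $p_n\sim\alpha n^6/2$. By \eqref{E:operator}, we have $\GS_{\As(X,r)}(t)=(1-t^2)\sum_n(n+1)p_nt^n$, and so
\[
\lim_{t\to1^-}(1-t)^7\,\GS_{\As(X,r)}(t)=7!\cdot\alpha .
\]

Suppose that $\GS_{\As(X,r)}$ is algebraic. As its coefficients are rational, the series $f=(1-t)^7\GS_{\As(X,r)}$ satisfies an equation $P(t,f)=0$ with $0\neq P\in\Q[t,f]$. We may assume that $1-t$ does not divide $P$. Letting $t\to1^-$ shows that $7!\cdot\alpha$ is a root of the non-zero polynomial $P(1,\cdot)$. This contradicts \eqref{E:Stoll}.
\end{proof}

For the last two assertions of Theorem \ref{T:B} we need two classical results; see \cite{Miller} for both.
\begin{itemize}
\item (Novikov, Boone.) There is a finitely presented group $P$ with unsolvable word problem.
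\item (Adian, Rabin.) From a word $w$ in the generators of $P$ one can compute a finite presentation of a group $P_w$, which is trivial if $w=1$ in $P$, and contains a copy of $P$ otherwise.
\end{itemize}
We also use a standard observation. If a finitely presented group has a computable growth series, then its word problem is solvable. Indeed, one enumerates the consequences of the relations, merging words of length at most $n$, until the number of classes drops to the known size of the ball of radius $n$. It follows that a finitely presented group containing $P$ has a non-computable growth series for every finite generating set.

\begin{cor}\label{C:undecidable}
\begin{enumerate}
\item Every finitely presented group embeds into the structure group of a finite injective square-free involutive solution. For some such solution, $\GS_{\As(X,r)}$ is not computable.
\item No algorithm decides, given a finite square-free involutive solution, whether $\GS_{\As(X,r)}$ is rational.
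\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $G$ be finitely presented. Take a quadratic presentation of $G\times\Z$, and identify the generators that are equal in this group. Add one more generator, occurring in no relation. The result is a quadratic presentation of $H=(G\times\Z)*\Z$ whose generators are distinct in $H$. The new generator makes $\Phi_\theta$ connected. By Theorem \ref{T:double}, the double is injective and its structure group $H\times\Z$ contains $G$. For the second claim, take $G=P$.

(2) Apply Lemma \ref{L:quadratic} and Corollary \ref{C:general} to $P_w\times\Z$. This computes from $w$ a solution with structure group $P_w\times\Z^2$. If $w=1$, then all generators of the quadratic presentation equal the generator of $\Z$, and \eqref{E:operator} gives the series $\left(\frac{1+t}{1-t}\right)^2$. If $w\neq1$, then the series is not computable, hence not rational. A test for rationality would thus solve the word problem in $P$.
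\end{proof}

\begin{proof}[Proof of Theorem \ref{T:double}]
The map $r$ is involutive and square-free by construction. Call $A$ and $B$ the two colours. Both $r_1$ and $r_2$ fix the triples of a single colour. The triples with two letters in $A$ and one in $B$ split into sets $\{\xi,\,r_2\xi,\,r_1r_2\xi\}$, where $\xi\in A\times A\times B$. On such a set, $r_1$ fixes the first element and exchanges the other two, while $r_2$ fixes the last element and exchanges the other two. So $r_1r_2r_1=r_2r_1r_2$ on it. The same argument applies with the colours interchanged. Hence $(X,r)$ is a solution.

It follows that $\Sym_n$ acts on $X^n$, and the orbits are the elements of length $n$ in the structure monoid. This action lifts the permutation action on sequences of colours. So each orbit meets $A^i\times B^{n-i}$ for exactly one $i$. The stabiliser $\Sym_i\times\Sym_{n-i}$ of this sequence of colours acts trivially on $A^i\times B^{n-i}$, so the orbit meets it in exactly one word. There are thus $(n+1)(\#Y)^n$ orbits, as claimed.

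Now assume that $\Phi_\theta$ is connected. A fixed pair $(u,v)$ of $\theta$ gives the relation $a_ub_v=b_ua_v$, that is,
\[
b_u^{-1}a_u=a_vb_v^{-1}.
\]
Attach the element $b_u^{-1}a_u$ to the left vertex $u$, and the element $a_vb_v^{-1}$ to the right vertex $v$. Adjacent vertices carry equal elements, so all vertices carry the same element $\zeta$. Therefore
\[
a_u=b_u\zeta=\zeta b_u\qquad\text{for all }u\in Y,
\]
and $\zeta$ is central. After eliminating the $a_u$, the relation $a_ub_v=b_{u'}a_{v'}$ becomes $b_ub_v=b_{u'}b_{v'}$. So $\As(X,r)$ is presented by a central generator $\zeta$ and generators $b_u$ subject to the defining relations of $H$. This is the announced isomorphism.

It remains to count. In a group with a quadratic presentation, the parity of the length of a word is determined by its degree. So an element is a product of exactly $n$ generators and inverses of generators if and only if its length lies in $\{n,n-2,n-4,\ldots\}$. The number of such elements is thus the coefficient of $t^n$ in $\GS(t)/(1-t^2)$. Denote this number by $p_n$ for $H$.

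Any word of length $n$ representing $h\in H$ has $n_+=\frac12(n+\deg h)$ positive letters and $n_-=\frac12(n-\deg h)$ negative ones. Each letter can be lifted to $A$ or to $B$ independently. The lifts represent exactly the elements $(h,k)$ with $-n_-\leq k\leq n_+$. This range contains $n+1$ integers, and it depends only on $h$ and $n$. Hence
\[
\frac{\GS_{\As(X,r)}(t)}{1-t^2}=\sum_{n\geq0}(n+1)\,p_nt^n=\dt\left(\frac{t\,\GS_H(t)}{1-t^2}\right).\qedhere
\]
\end{proof}

\section{How structure groups of non-degenerate solutions grow}\label{S:nondeg}

Let $(X,r)$ be a finite bijective non-degenerate solution. A \emph{rack} is an operation $\qu$ on $X$ such that all maps $x\qu-$ are bijective and $x\qu(y\qu z)=(x\qu y)\qu(x\qu z)$. It is a \emph{quandle} if also $x\qu x=x$. A rack defines the solution $r_\qu(x,y)=(x\qu y,x)$. We use the following known reduction \cite{Sol,LV}, in the form recalled in \cite{DFL}: there is a rack on $X$, called the \emph{derived rack} of $r$, and a length-preserving bijection between $\As(X,r)$ and
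\[
\Gamma=\As(X,r_\qu)=\bigl\langle\, e_x:x\in X\ \big|\ e_xe_ye_x^{-1}=e_{x\qu y}:x,y\in X\,\bigr\rangle .
\]
We therefore work in $\Gamma$.

The group $\Gamma$ acts on $X$, with $e_x$ acting as $x\qu-$, and $ge_yg^{-1}=e_{g\cdot y}$. The kernel of this action is central and of finite index. By Schur's theorem, the commutator subgroup $T$ of $\Gamma$ is finite. Let $c$ be the number of orbits in $X$. The generators indexed by the $i$th orbit form a conjugacy class $C_i$ of $\Gamma$. The abelianisation of $\Gamma$ is $\Z^c$, with $C_i$ mapping to the $i$th basis vector. We call the image of an element in $\Z^c$ its \emph{multidegree}.

Conjugation-invariant subsets of a group commute with each other. For $k\in\Z^c$, put
\[
|k|=\sum_i|k_i|,\qquad C^k=\prod_iC_i^{k_i},\qquad D=\bigcup_iC_iC_i^{-1},\qquad T_i=\langle C_iC_i^{-1}\rangle .
\]
Here $C_i^0=\{1\}$, and negative powers of $C_i$ are the positive powers of $C_i^{-1}$. The set $D\subseteq T$ is conjugation-invariant, and contains $1$ and all the commutators $e_xe_ye_x^{-1}e_y^{-1}=e_{x\qu y}e_y^{-1}$. Hence $D$ generates $T$, and $T=T_1\cdots T_c$.

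\begin{defn}
The \emph{defect} of $(k,j)\in\Z^c\times\Z_{\geq0}$ is $\delta(k,j)=\#T-\#(C^kD^j)$.
\end{defn}

The case $j=0$ corresponds to the defect measure of \cite[Section 2]{DFL}, whose method we extend. The second argument replaces the assumption on commutator length made there.

\begin{thm}\label{T:formula}
Choose $m\geq1$ such that $D^m=T$ and each $C_i^m$ is a coset of $T_i$; the value $m=\#T$ is always allowed. For $k\in\Z^c$, put $\nu(k)=\#\{i:|k_i|=m\}$. Then
\begin{equation}\label{E:formula}
\GS_{\As(X,r)}(t)=\#T\cdot\left(\frac{1+t}{1-t}\right)^c-(1-t^2)\sum_{j=0}^{m-1}\ \sum_{k\in\{-m,\ldots,m\}^c}\delta(k,j)\,\frac{t^{|k|+2j}}{(1-t)^{\nu(k)}},
\end{equation}
and all the terms with $\nu(k)=c$ vanish.
\end{thm}

This is the formula of Theorem \ref{T:C}. The second term has a pole of order at most $c-2$ at $t=1$, and no other poles. Thus the size of the sphere of radius $n$ is eventually a polynomial in $n$. It differs by $O(n^{c-3})$ from $\#T$ times the size of the corresponding sphere in $\Z^c$.

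The formula is effective. For $N=(\#X)!$, the elements $e_x^N$ are central and depend only on the orbit of $x$. So they generate a subgroup that meets $T$ trivially, and the defects can be computed in the finite quotient of $\Gamma$ by this subgroup.

\begin{exa}
For the transpositions of $\Sym_3$ one has $c=1$ and $\#T=\#C_1=3$. The only non-zero defect is $\delta(0,0)=2$. The series is $3\frac{1+t}{1-t}-2(1-t^2)$, in agreement with \cite{DFL}.
\end{exa}

\begin{lem}\label{L:length}
An element $g\in\Gamma$ of multidegree $k$ has length $|k|+2\min\{j:g\in C^kD^j\}$.
\end{lem}

\begin{proof}
Take a word for $g$ with $p_i$ letters in $C_i$ and $q_i$ letters in $C_i^{-1}$. Then $k_i=p_i-q_i$, and the word has length $|k|+2j$, where $j=\sum_i\min(p_i,q_i)$. Reordering the classes gives
\[
g\in C^k\prod_i(C_iC_i^{-1})^{\min(p_i,q_i)}\subseteq C^kD^j .
\]
Conversely, every element of $C^kD^j$ is represented by a word of length $|k|+2j$.
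\end{proof}

\begin{proof}[Proof of Theorem \ref{T:formula}]
The elements of multidegree $k$ form a coset of $T$, which is exhausted by the increasing sets $C^kD^j$. By Lemma \ref{L:length}, their contribution to the growth series is
\[
t^{|k|}(1-t^2)\sum_{j\geq0}\#(C^kD^j)\,t^{2j}=t^{|k|}\Bigl(\#T-(1-t^2)\sum_{j\geq0}\delta(k,j)\,t^{2j}\Bigr).
\]
Summing over $k$, we get
\begin{equation}\label{E:infinite}
\GS_\Gamma(t)=\#T\cdot\left(\frac{1+t}{1-t}\right)^c-(1-t^2)\sum_{k\in\Z^c}\sum_{j\geq0}\delta(k,j)\,t^{|k|+2j}.
\end{equation}

Fix $x\in C_i$ and put $U=C_ix^{-1}$. This set contains $1$, generates $T_i$, and is normalised by $x$. So $C_i^a=U^ax^a$ for $a\geq0$, and the sets $U^a$ increase strictly until they reach $T_i$. The sets $D^j$ likewise increase strictly until they reach $T$. Hence $m=\#T$ is allowed.

For any allowed $m$, we have $C_i^a=x^aT_i$ whenever $|a|\geq m$; the case $a<0$ follows by taking inverses. So $\delta(k,j)$ is independent of $k_i$ in the range $|k_i|\geq m$. It vanishes for $j\geq m$. It also vanishes when all $|k_i|\geq m$, because $T=T_1\cdots T_c$. Summing the geometric tails in \eqref{E:infinite} gives \eqref{E:formula}.
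\end{proof}

\section{Why there is no simpler formula}\label{S:hard}

In this section, we finish the proof of Theorem \ref{T:C} by encoding graphs into quandles.

\begin{thm}\label{T:hard}
Computing the rational function $\GS_{\As(X,r_\qu)}$ from the table of a finite quandle $(X,\qu)$ is $\#\mathrm{P}$-hard under polynomial-time Turing reductions.
\end{thm}

A \emph{vertex cover} of a set of edges is a set of vertices meeting each of them. We will use Greenhill's theorem \cite{Gre} that counting the independent sets of a $3$-regular graph is $\#\mathrm{P}$-complete. Taking complements, the same holds for vertex covers.

Fix a simple $3$-regular graph $(V,E)$, an orientation of its edges, and integers $q\geq2$ and $p\geq1$. Put $M=(\Z/q\Z)^E$. For an edge oriented from $u$ to $v$, let $z_{uv}\in M$ be the corresponding basis vector, and put $z_{vu}=-z_{uv}$. If $u$ and $v$ are equal or non-adjacent, put $z_{uv}=0$. Let $M_v$ be the subgroup generated by the $z_{uv}$, $u\in V$. Define
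\[
X_{p,q}=\{(v,i,\xi):v\in V,\ 1\leq i\leq p,\ \xi\in M_v\},\qquad (u,i,\xi)\qu(v,i',\eta)=(v,i',\eta+z_{uv}).
\]
The maps $x\qu-$ commute, depend only on the first coordinate of $x$, and preserve first coordinates. So $X_{p,q}$ is a quandle. It has $pq^3\cdot\#V$ elements, and its orbits are indexed by the pairs $(v,i)$.

For $S\subseteq V$ and $\xi\in M$, consider the edges that lie in the support of $\xi$ and have no endpoint in $S$. Let $\kappa_S(\xi)$ be the size of a smallest vertex cover of this set of edges, and put
\[
Z_q(x,t)=\sum_{S\subseteq V}x^{\#S}\sum_{\xi\in M}t^{2\kappa_S(\xi)} .
\]

\begin{lem}\label{L:graph}
The structure group $\Gamma$ of $X_{p,q}$ has growth series $Z_q\bigl(\bigl(\frac{1+t}{1-t}\bigr)^p-1,\ t\bigr)$.
\end{lem}

\begin{proof}
Let $\Gamma'$ be the central extension by $M$ of the free abelian group on the pairs $(v,i)$, in which lifts $g_{v,i}$ of the basis vectors satisfy
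\[
g_{u,i}\,g_{v,i'}\,g_{u,i}^{-1}=g_{v,i'}\,z_{uv}.
\]
It exists because $z_{uv}$ is alternating in $u$ and $v$. The assignment $e_{(v,i,\xi)}\mapsto g_{v,i}\,\xi$ defines a surjection $\Gamma\to\Gamma'$. It induces an isomorphism of abelianisations, and maps the commutator subgroup $T$ onto $M$.

Since $\Gamma$ acts on $X_{p,q}$ through an abelian group, $T$ is central. Commutators in $\Gamma$ are therefore bimultiplicative, and $T$ is generated by the commutators of the elements $e_{(u,i,0)}$ and $e_{(v,i',0)}$. Such a commutator equals $e_{(v,i',z_{uv})}\,e_{(v,i',0)}^{-1}$. It is independent of $i$, and by antisymmetry also of $i'$. It is trivial unless $u$ and $v$ are adjacent. Its order divides $q$, since $e_{(u,i,0)}^q$ is central. So $\#T\leq q^{\#E}=\#M$, and $\Gamma\cong\Gamma'$.

In the notation of Section \ref{S:nondeg}, we now have $C_{v,i}=g_{v,i}M_v$ and $D=\bigcup_vM_v$. For a multidegree $k$, let $S$ be the set of vertices $v$ such that $k_{v,i}\neq0$ for some $i$. Let $g^k$ be the product of the $g_{v,i}^{k_{v,i}}$ in a fixed order. Then $C^k$ consists of the elements $g^k\xi$ with $\xi$ supported on edges meeting $S$. The set $D^j$ consists of the vectors whose support has a vertex cover of size at most $j$. By Lemma \ref{L:length}, the element $g^k\xi$ has length $|k|+2\kappa_S(\xi)$ for every $\xi\in M$.

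Finally, the sum of $t^{|k|}$ over all $k$ with a given set $S$ equals $\bigl(\bigl(\frac{1+t}{1-t}\bigr)^p-1\bigr)^{\#S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hard}]
Suppose that we are given the growth series of the quandles $X_{p,q}$ for $1\leq p\leq\#V+1$ and $2\leq q\leq\#E+2$. Both the number and the sizes of these quandles are polynomial in $\#V$.

For a fixed $q$, the polynomial $Z_q$ has degree at most $\#V$ in $x$. Lemma \ref{L:graph} gives its values at $\#V+1$ distinct elements of $\Q(t)$. Lagrange interpolation then recovers $Z_q(x,t)$ in polynomial time, and in particular the number
\[
Z_q(1,0)=\sum_{S\subseteq V}q^{e(S)},
\]
where $e(S)$ is the number of edges meeting $S$. The right-hand side is a polynomial in $q$ of degree at most $\#E$, and we know it at $\#E+1$ points. A second interpolation gives its coefficient of $q^{\#E}$, which is the number of vertex covers of $(V,E)$.
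\end{proof}

\end{document}
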